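# Real Cubic Fourfolds and the Scott–Sokal Threshold for $E_{3,7}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Sokal conjectured that, for $2\le r\le n$ and $\beta>0$, the inverse power $E_{r,n}^{-\beta}$ of the elementary symmetric polynomial is completely monotone exactly when $\beta\ge(n-r)/2$. We prove this for $(r,n)=(3,7)$, where the condition is
$$\beta\ge2 .$$
To our knowledge this is the first case to be settled in the range $3\le r\le n-2$. More generally, $P^{-2}$ is completely monotone for every hyperbolic cubic $P$ in seven variables, and no smaller positive exponent has this property.

Both results follow from a sign theorem: the finite-part integral of $-c^{-2}$ over $S^5$ is nonnegative for every smooth real cubic form $c$ in six variables. We verify this for nodal cubics by a Gaussian computation, and extend it to smooth cubics through the period map of cubic fourfolds. A Gaussian–gamma mixture then raises the exponent. The conjecture for general $(r,n)$ remains open.

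## 1. Introduction and motivation

Let
$$E_{r,n}(x)=\sum_{i_1<\dots<i_r}x_{i_1}\cdots x_{i_r},\qquad 2\le r\le n .$$
Scott and Sokal [18, Conjecture 1.11] conjectured that $E_{r,n}^{-\beta}$ is completely monotone on $(0,\infty)^n$ if and only if
$$\beta=0\quad\text{or}\quad\beta\ge\frac{n-r}{2}.$$

The extreme degrees are understood. The case $r=n$ is elementary, and $r=n-1$ goes back to Szegő [20]. The case $r=2$, which contains the Lewy–Askey problem, follows from the Riesz kernels of the Lorentz cone [18].

Kozhasov, Michałek and Sturmfels proved that the condition is always necessary, and that sufficiently large exponents are admissible [9, Theorems 6.6 and 6.4]. Wei [22] showed that every exponent $\beta\ge4096n^2$ is admissible for every hyperbolic polynomial in $n$ variables, and records the exact threshold for $E_{r,n}$ as open. The unresolved range is
$$3\le r\le n-2 .$$

We settle one pair in this range. The main result, Theorem 4.4, is the inequality
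$$I(c):=-\int_{S^5}(c+i0)^{-2}\ \ge\ 0$$
for smooth real cubic forms $c$ on $\mathbb R^6$, hyperbolic or not. It implies that $P^{-2}$ is completely monotone for every hyperbolic cubic $P$ on $\mathbb R^7$ (Theorem 5.1), and that the conjecture holds for $E_{3,7}$ (Corollary 6.2).

The link is the Herglotz–Petrovsky formula [1]. At the exponent $2$, the inverse Laplace transform of $P^{-2}$ is a positive multiple of $I$ evaluated on hyperplane sections of $P$. Moreover, $I(c)$ is a period of the fourfold $\{c=0\}$, so after normalization it is a linear function of the period point. We work in the real period domain, a product of two hyperbolic spaces cut by mirrors, as in the work of Finashin and Kharlamov [2]. The linear function is nonnegative on the walls that correspond to nodal cubics, and an arithmetic argument excludes negative values elsewhere.

Section 2 sets up notation. Section 3 treats the singular integral and states the facts we use about periods. Section 4 proves the sign theorem. Sections 5 and 6 apply it to hyperbolic cubics and to $E_{3,7}$. Section 7 describes what remains open.

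## 2. Formalism

### 2.1. Complete monotonicity

**Definition 2.1 (Complete monotonicity).** A smooth function $f$ on an open convex cone $C\subset\mathbb R^n$ is *completely monotone* if
$$(-1)^kD_{v_1}\cdots D_{v_k}f(x)\ge0\qquad(k\ge0,\ \ x,v_1,\dots,v_k\in C).$$

**Proposition 2.2 (Laplace representation [18, Theorem 2.2]).** *A function on $C$ is completely monotone if and only if it is the Laplace transform of a positive measure on the closed dual cone $C^*$.*

In particular, products of completely monotone functions are completely monotone.

### 2.2. Hyperbolic forms

**Definition 2.3 (Hyperbolicity).** A real form $P$ is *hyperbolic* with respect to $e$ if $P(e)>0$ and $t\mapsto P(x+te)$ has only real zeros for every real $x$. It is *strictly hyperbolic* if these zeros are simple for $x\notin\mathbb Re$. Its *hyperbolicity cone* $C$ is the component of $\{P\ne0\}$ containing $e$.

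The cone $C$ is convex and consists of the points $x$ for which all these zeros are negative. By Rolle's theorem, $E_{r,n}$ is hyperbolic with respect to $(1,\dots,1)$. Its cone contains the positive orthant.

**Proposition 2.4 (Standard facts [1, 17]).** *Let $P$ be hyperbolic with respect to $e$.*

1. *There is a tempered distribution $R$, supported in $C^*$, whose Laplace transform on $C+i\mathbb R^n$ is $P^{-2}$. Its Fourier transform is $\widehat R(\xi)=\lim_{\varepsilon\downarrow0}P(\varepsilon e+i\xi)^{-2}$.*
2. *$P$ is a limit of forms of the same degree that are strictly hyperbolic with respect to $e$.*

## 3. Singular-integral and period tools

For a cubic form $c$ in six variables, put $X_c=\{c=0\}\subset\mathbb P^5(\mathbb C)$. We call $c$ *smooth* if $X_c$ is nonsingular. We call it *one-nodal* if the only singularity of $X_c$ is one ordinary double point.

A real form $c$ is *tame* if every critical point of $c|_{S^5}$ on the level $c=0$ is nondegenerate. Tameness is an open condition, and it holds for smooth and for one-nodal real forms.

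### 3.1. The singular integral

For tame $c$ and $\psi\in C^\infty(S^5)$, define
$$I(c;\psi)=-\lim_{\varepsilon\downarrow0}\int_{S^5}\frac{\psi(x)\,dx}{(c(x)+i\varepsilon)^2},\qquad I(c)=I(c;1).$$

**Lemma 3.1 (Existence and continuity).** *The limit exists, and $I$ is real and continuous on the set of tame forms. If $\psi_r$ is supported within distance $r$ of a singular point and $\partial^\alpha\psi_r=O(r^{-|\alpha|})$ for every $\alpha$, then $I(c;\psi_r)=O(r)$ as $r\downarrow0$.*

*Proof.* Use a partition of unity. Charts on which $c$ does not vanish cause no difficulty. On the other charts, insert
$$-(c+i\varepsilon)^{-2}=\int_0^\infty\lambda e^{-\varepsilon\lambda}e^{i\lambda c}\,d\lambda.\tag{3.1}$$
Stationary phase gives $\int\psi e^{i\lambda c}=O((1+\lambda)^{-5/2})$ on these charts, locally uniformly in $c$. Dominated convergence gives existence and continuity. The substitution $x\mapsto-x$ shows that $I(c)$ is real.

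Near a singular point, rescaling in Morse coordinates gives
$$\Big|\int\psi_re^{i\lambda c}\Big|\le Kr^5(1+\lambda r^2)^{-5/2}.$$
Integration against $\lambda\,d\lambda$ proves the last assertion. ∎

Where $\nabla c\ne0$, the distribution $(c+i0)^{-2}$ on $\mathbb R^6$ is homogeneous of degree $-6$. Its integral against a cutoff of degree zero can therefore be computed on any cross-section of the rays [6, §3.2]. In particular, for smooth real $c$,
$$I(c\circ A)=|\det A|^{-1}I(c),\qquad A\in GL_6(\mathbb R).\tag{3.2}$$

**Lemma 3.2 (Nodal positivity).** *If $c$ is real and one-nodal, then $I(c)\ge0$.*

*Proof.* The node is unique, hence real. After a rotation,
$$c(t,u)=tQ(u)+T(u),\qquad(t,u)\in\mathbb R\times\mathbb R^5,$$
where $Q$ is a nondegenerate quadratic form and $T$ is a cubic form. Put
$$A_\varepsilon(t)=-\int_{S^4}\big(tQ(u)+T(u)+i\varepsilon\big)^{-2}du .$$
Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. By Lemma 3.1, inserting the cutoff $\chi(\delta t/|u|)$ changes $I(c)$ by $O(\delta)$. Computing on the cross-section $\mathbb R\times S^4$, we get
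$$I(c)=\lim_{\delta\downarrow0}\lim_{\varepsilon\downarrow0}\int\chi(\delta t)A_\varepsilon(t)\,dt .$$
Zero is a regular value of $Q|_{S^4}$, and hence of $Q+T/t$, uniformly for large $|t|$. Thus $A_\varepsilon(t)=O(t^{-2})$ as $|t|\to\infty$, uniformly in $0<\varepsilon\le1$. It follows that $I(c)=\lim_{\varepsilon\downarrow0}\int A_\varepsilon$.

Fix $\varepsilon$, and let $g_s$ be the centered normal density with standard deviation $s$. By (3.1),
$$\int e^{-\eta t^2}A_\varepsilon(t)\,dt=2\pi\int_0^\infty e^{-\varepsilon\lambda}\int_{S^4}g_{\sqrt{2\eta}/\lambda}(Q)\,e^{i\lambda T}\,du\,d\lambda .$$
The measures $g_s(Q)\,du$ have uniformly bounded mass. As $s\downarrow0$, they converge weakly to a positive measure $\nu$ on $S^4\cap\{Q=0\}$, which is zero if $Q$ is definite. Letting $\eta\downarrow0$ gives
$$\operatorname{Re}\int A_\varepsilon(t)\,dt=2\pi\int\frac{\varepsilon}{\varepsilon^2+T^2}\,d\nu\ \ge0 .$$
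Now let $\varepsilon\downarrow0$. ∎

### 3.2. The period map of cubic fourfolds

For smooth $c$, the primitive cohomology $H^4_0(X_c,\mathbb Z)$ is the orthogonal complement of the square of the hyperplane class in the unimodular lattice $H^4(X_c,\mathbb Z)$ of rank $23$. It is isometric to
$$\Lambda=E_8^2\oplus U^2\oplus A_2,$$
an even lattice of signature $(20,2)$ with $\Lambda^*/\Lambda\cong\mathbb Z/3$ [5].

A vector $v\in\Lambda$ is a *short root* if $v^2=2$. It is a *long root* if $v^2=6$ and $v/3\in\Lambda^*$. Reflections in roots of either kind preserve $\Lambda$. The period domain is
$$\mathcal D=\{[\omega]\in\mathbb P(\Lambda\otimes\mathbb C):\ \omega^2=0,\ \omega\cdot\bar\omega<0\}.$$
Let $\mathcal H_s$ and $\mathcal H_\ell$ be the unions of the hyperplanes $v^\perp\cap\mathcal D$ over the short and the long roots. Both arrangements are locally finite.

Let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_6$ with the Euler field. Let $\omega_c$ be the image of $[\Omega/c^2]$ under the topological residue isomorphism $H^5(\mathbb P^5\setminus X_c)\to H_0^4(X_c)$, which is defined over $\mathbb R$. We use the following published results.

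**Proposition 3.3 (The period map).**

1. *(Griffiths [4]; see also [5].) One can write*
$$\omega_c=\rho(c)(a_c+ib_c),\qquad\rho(c)>0,\quad a_c^2=b_c^2=-1,\quad a_c\cdot b_c=0,$$
*with $a_c,b_c$ real. The local period map $c\mapsto[\omega_c]\in\mathcal D$ is a holomorphic submersion.*
2. *(Voisin [21], Laza [10, 11], Looijenga [13].) Cubics with at worst simple singularities are GIT stable. The period map extends to an isomorphism from their moduli space onto $(\mathcal D\setminus\mathcal H_\ell)/O(\Lambda)$. Under it, the smooth cubics correspond to the complement of $\mathcal H_s$. Outside an analytic subset of codimension two, the points of $\mathcal H_s\setminus\mathcal H_\ell$ correspond to one-nodal cubics.*
3. *(Looijenga [13].) Over this moduli space, the map $c\mapsto\omega_c$ identifies the line bundle $\mathcal O(2)$ with the automorphic line bundle. In particular, $\rho$ extends to a positive continuous function on the forms with at worst simple singularities.*

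The definition of $\omega_c$ gives
$$\rho(c\circ A)=|\det A|^{-1}\rho(c).\tag{3.3}$$
If $c$ is real, conjugation on $\mathbb P^5$ pulls $\Omega/c^2$ back to its complex conjugate. Hence $a_c$ and $b_c$ lie in opposite eigenspaces of the isometric involution that conjugation induces on $H_0^4(X_c,\mathbb R)$.

**Lemma 3.4 ($I$ is a period).** *For smooth real $c$ there is a class $\gamma_c\in H_0^4(X_c,\mathbb R)$, locally constant in $c$, such that*
$$I(c)=\rho(c)\,a_c\cdot\gamma_c .$$

*Proof.* For small $\varepsilon>0$ and $x\in S^5$,
$$\operatorname{Im}c\big(x+i\varepsilon\nabla c(x)\big)=\varepsilon|\nabla c(x)|^2+O(\varepsilon^3)>0 .$$
Thus $x\mapsto[x+i\varepsilon\nabla c(x)]$ is a cycle in $\mathbb P^5\setminus X_c$. Its homology class is independent of $\varepsilon$ and locally constant in $c$. Letting $\varepsilon\downarrow0$ identifies the integral of the closed form $-\Omega/c^2$ over this cycle with the boundary value $I(c)$.

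By the residue isomorphism and Poincaré duality, this integral equals $\omega_c\cdot\gamma_c$ for a locally constant real class $\gamma_c$. Since $I(c)$ is real, the formula follows. ∎

**Lemma 3.5 (Real limits).** *Suppose that the moduli points of smooth real forms $c_n$ converge to a stable point. After applying elements of $SL_6(\mathbb R)$ and positive scalars, a subsequence converges to a real form representing that point.*

*Proof.* Use a $U(6)$-invariant norm on cubic forms. The $SL_6(\mathbb C)$-orbit of $c_n$ is closed, so its $SL_6(\mathbb R)$-orbit is closed too. Replace $c_n$ by a vector of minimal norm in the real orbit, and rescale it to norm one.

The derivative of the norm vanishes along real symmetric traceless matrices, by minimality. It vanishes along imaginary antisymmetric matrices because $c_n$ is real. So the moment map vanishes at $c_n$, and also at any subsequential limit $c_*$.

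By the Kempf–Ness theorem [7], the complex orbit of $c_*$ is closed. The quotient map is continuous, and each of its fibers contains a unique closed orbit. Hence $c_*$ represents the limiting point. ∎

## 4. The sign theorem

Fix a smooth real form $c_0$, and identify $H_0^4(X_{c_0},\mathbb Z)$ with $\Lambda$. Let $\sigma$ be the involution induced by conjugation, and put $\gamma=\gamma_{c_0}$.

Let $\Lambda_1$ and $\Lambda_2$ be the eigenlattices of $\sigma$ whose real spans contain $a_{c_0}$ and $b_{c_0}$, respectively. Each has exactly one negative direction. Let $\mathcal L_j$ be the sheet of $\{x^2=-1\}\subset\Lambda_j\otimes\mathbb R$ containing the corresponding vector. It is a hyperbolic space. The map $(a,b)\mapsto[a+ib]$ embeds $\mathcal L_1\times\mathcal L_2$ in $\mathcal D$ as a totally real submanifold of dimension $20$.

A *mirror* in $\mathcal L_j$ is the hyperplane orthogonal to a root in $\Lambda_j$. It is short or long according to the root. Let $\Pi_1\ni a_{c_0}$ and $\Pi_2\ni b_{c_0}$ be the open chambers cut out by the mirrors. Put
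$$\mathcal U=(\Pi_1\times\Pi_2)\setminus(\mathcal H_s\cup\mathcal H_\ell),\qquad\phi(a)=a\cdot\gamma .$$
A root with nonzero components in both eigenspaces removes from $\Pi_1\times\Pi_2$ either nothing or a submanifold of codimension two. Hence $\mathcal U$ is connected and dense in $\Pi_1\times\Pi_2$.

A smooth real form $c$ *realizes* $(a,b)$ if some isometry $H_0^4(X_c,\mathbb Z)\to\Lambda$ carries conjugation to $\sigma$ and $(a_c,b_c,\gamma_c)$ to $(a,b,\gamma)$. In that case Lemma 3.4 gives
$$\phi(a)=I(c)/\rho(c).\tag{4.1}$$
Positive scalars and the connected group $SL_6(\mathbb R)$ do not change the points that a form realizes.

**Lemma 4.1 (Realization).** *Every point of $\mathcal U$ is realized.*

*Proof.* The realized set is nonempty. The differential of $c\mapsto(a_c,b_c)$ on real forms complexifies to the differential of the period map. It is therefore surjective, so the realized set is open.

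Suppose that $c_n$ realizes $(a_n,b_n)$ and that $(a_n,b_n)\to(a,b)\in\mathcal U$. By Proposition 3.3(2) and Lemma 3.5, we may assume that $c_n$ converges to a smooth real form $c_*$.

For large $n$, identify the cohomology of $X_{c_n}$ with that of $X_{c_*}$. The realizing isometries send one convergent sequence of negative orthonormal two-frames to another. The group $O(20,2)$ acts properly on such frames, and lattice isometries form a discrete set. So a subsequence of the isometries is constant, and $c_*$ realizes $(a,b)$.

Thus the realized set is also closed in the connected set $\mathcal U$. ∎

**Lemma 4.2 (Short walls).**

1. *If $z\in\overline\Pi_1$ lies on a short mirror, then $\phi(z)\ge0$.*
2. *If $\Lambda_2$ contains a short root, then $\phi\ge0$ on $\Pi_1$.*

*Proof.* Consider a facet of $\Pi_1\times\Pi_2$ defined by a short root $v$ in $\Lambda_1$ or $\Lambda_2$. It is totally real of full dimension in $v^\perp\cap\mathcal D$, so no open piece of it lies in a proper complex analytic subset. Hence a dense set of its points $(a,b)$ avoid $\mathcal H_\ell$ and correspond to one-nodal cubics.

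Approach such a point from $\mathcal U$. By Lemmas 4.1 and 3.5, realizing forms can be chosen to converge along a subsequence to a real one-nodal form $c_*$. Combining (4.1), Lemma 3.1, Proposition 3.3(3) and Lemma 3.2, we obtain
$$\phi(a)=I(c_*)/\rho(c_*)\ge0 .$$
By continuity, this holds on the closure of the facet.

For (1), the reflections in the mirrors through $z$ generate a finite group. It permutes the chambers around $z$ transitively and preserves root types. One of these chambers has a short facet through $z$, so $\Pi_1$ has one too.

For (2), the group generated by the reflections in all roots of $\Lambda_2$ is transitive on the chambers of $\mathcal L_2$. So $\Pi_2$ has a short facet $F$. Apply the first part of the proof to $\Pi_1\times F$. ∎

**Lemma 4.3 (Invariance).** *Let $g\in O(\Lambda)$ preserve $\mathcal L_1$ and fix $\Lambda_2$ pointwise. If $a$ and $ga$ both lie in $\Pi_1$, then $\phi(ga)=\phi(a)$.*

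*Proof.* Cubics without nontrivial projective automorphisms contain a dense Zariski open set [14]. By continuity, we may assume that some $(a,b)\in\mathcal U$ is realized by such a cubic $c$. Then $(ga,b)\in\mathcal U$ is realized by some $c'$.

By Proposition 3.3(2), a projective transformation maps $X_c$ to $X_{c'}$. It is unique, so it equals its complex conjugate and is real. Absorbing a real scalar through its cube root, we get $c'=c\circ A$ with $A\in GL_6(\mathbb R)$. Now (3.2), (3.3) and (4.1) give the claim. ∎

**Theorem 4.4 (Main theorem: sign of the singular integral).** *Every tame real cubic form $c$ in six variables satisfies $I(c)\ge0$.*

*Proof.* Smooth forms are dense. By Lemma 3.1 it suffices to treat $c_0$, and so to prove that $\phi\ge0$ on $\Pi_1$.

*Step 1: small rank.* Suppose that $\operatorname{rank}\Lambda_1\le3$. Then $\Lambda_2$ is even and indefinite, of rank at least $19$. It is primitive of corank at most $4$ in a unimodular lattice, so its discriminant group has at most four generators.

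An even indefinite lattice whose rank exceeds this number of generators by at least three splits off the lattice $U$ [16, Corollary 1.13.5]. Thus $\Lambda_2$ contains a short root, and Lemma 4.2(2) applies.

From now on assume that $\operatorname{rank}\Lambda_1\ge4$. Suppose, for a contradiction, that the convex open set
$$\mathcal N=\{a\in\mathcal L_1:\phi(a)<0\}$$
meets $\Pi_1$.

*Step 2: the walls in $\mathcal N$.* By Lemma 4.2(1), no point of $\overline\Pi_1\cap\mathcal N$ lies on a short mirror.

No such point lies on two distinct long mirrors either. Indeed, their roots $v,v'$ would span a positive definite plane. Both $v/3$ and $v'/3$ generate $\Lambda^*/\Lambda$, so after a change of sign $u=(v-v')/3$ lies in $\Lambda_1$. Then $u^2$ is even and $0<u^2<24/9$. So $u$ is a short root whose mirror passes through the point, which is impossible.

If $\overline\Pi_1\cap\mathcal N$ meets no mirror, put $M=\Lambda_1$. Otherwise it meets a long mirror $v^\perp$, and we put $M=\Lambda_1\cap v^\perp$. In both cases $\operatorname{rank}M\ge3$.

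Let $\mathcal N_M=\mathcal N\cap(M\otimes\mathbb R)$. By the preceding paragraphs, $\overline\Pi_1\cap\mathcal N_M$ is nonempty, open and closed in the convex set $\mathcal N_M$. Therefore
$$\mathcal N_M\subset\overline\Pi_1 .$$
Near every point of $\mathcal N_M$, the chamber $\Pi_1$ is a full neighborhood in the first case, and one fixed side of $v^\perp$ in the second.

*Step 3: an integral translation.* Choose $x\in M$ whose ray meets $\mathcal N_M$, say at $z$, and write $x^2=-m$.

There is a vector $y\in M\cap x^\perp$ such that $mk$ is not a square, where $k=y^2$. To see this, take nonzero orthogonal vectors $y_1,y_2$ in this positive definite lattice. If $y_1$ fails, then $jy_1+y_2$ works for large $j$.

Choose positive integers $r,s$ with $r^2-mks^2=1$. The map
$$x\mapsto rx+msy,\qquad y\mapsto ksx+ry,$$
extended by the identity on $\{x,y\}^\perp$, is an isometry of a finite-index sublattice of $\Lambda$. It permutes the finitely many lattices between that sublattice and its dual. So some positive power $g$ belongs to $O(\Lambda)$.

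This $g$ fixes $\Lambda_2$ pointwise, and in the second case of Step 2 it also fixes $v$. It acts by a nontrivial translation on the geodesic $z(t)$ through $z=z(0)$ in the plane of $x$ and $y$.

Along this geodesic, $\phi(z(t))=Ae^t+Be^{-t}$ with $A+B<0$. Orient it so that $A<0$, and replace $g$ by $g^{-1}$ if necessary so that $g$ translates forward. Then
$$\phi(g^jz)\longrightarrow-\infty .$$
In particular $g^jz\in\mathcal N_M$ for large $j$. By the local description in Step 2, $g^j$ maps all points of $\Pi_1$ sufficiently close to $z$ into $\Pi_1$. Lemma 4.3 and continuity give $\phi(g^jz)=\phi(z)$, a contradiction. ∎

## 5. Application: hyperbolic cubics in seven variables

**Theorem 5.1 (Hyperbolic cubics).** *If $P$ is a hyperbolic cubic form on $\mathbb R^7$, then $P^{-2}$ is completely monotone on its hyperbolicity cone.*

*Proof.* Suppose first that $P$ is strictly hyperbolic, and let $R$ be as in Proposition 2.4. Since $P(i\zeta)^2=-P(\zeta)^2$,
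$$\widehat R(\xi)=-P(\xi-i0e)^{-2}.$$
This is homogeneous of degree $-6$, so $R$ is homogeneous of degree $-1$.

We have $D_eP\neq0$ at the nonzero real zeros of $P$. So away from the origin, $\widehat R$ is locally one of the two conjugate distributions $-(P\pm i0)^{-2}$. The even distribution $S(y)=R(y)+R(-y)$ therefore has Fourier transform $2f$, where
$$f=-\operatorname{Re}\,(P+i0)^{-2}.$$
There is no ambiguity at the origin, because the degree $-6$ exceeds $-7$.

Let $\mathcal F$ be the Funk transform on $S^6$, which integrates over the spheres $S^6\cap y^\perp$. The Fourier transform of an even homogeneous distribution of degree $-6$ on $\mathbb R^7$ restricts on $S^6$ to $\pi$ times its Funk transform [8, Chapter 3]. Thus
$$S(y)=(2\pi)^{-6}|y|^{-1}(\mathcal Ff)(y/|y|).$$

In suitable local coordinates, $f$ is a second derivative of a logarithm. Hence $f\in H^{-2}(S^6)$. The Funk transform on $S^6$ gains $5/2$ Sobolev derivatives [19]. So $\mathcal Ff\in L^2(S^6)$, and $S$ is a locally integrable function.

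The hyperplanes tangent to the real cone $\{P=0\}$ form a closed null set. For every other hyperplane $y^\perp$, the restriction $P|_{y^\perp}$ has no nonzero real singular point. Regularizing $f$ by $-\operatorname{Re}(P+i\varepsilon)^{-2}$ on the sphere and applying Theorem 4.4 gives
$$(\mathcal Ff)(y)=I(P|_{y^\perp})\ge0 .$$
Thus $S\ge0$ almost everywhere.

The cones $C^*$ and $-C^*$ meet only at the origin. So $R-\mathbf 1_{C^*}S$ is supported at the origin. It is homogeneous of degree $-1$, and hence vanishes. Therefore $R$ is a positive measure, and Proposition 2.2 applies.

For general $P$, take strictly hyperbolic forms $P_j\to P$. By continuity of roots, any finite subset of $C$ lies in the cone of $P_j$ for large $j$. Each inequality in Definition 2.1 then passes to the limit. ∎

## 6. Application: $E_{3,7}$

To reach the larger exponents, we use the fact that $E_{3,n}$ is quadratic and even in $x_1-x_2$. The kernel below is the classical Weyl fractional integral in a squared variable.

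**Lemma 6.1 (Raising the exponent).** *Let $n\ge3$ and $\beta,\delta>0$. If $E_{3,n}^{-\beta}$ is completely monotone on $(0,\infty)^n$, then so is $E_{3,n}^{-\beta-\delta}$.*

*Proof.* Write $x_1=s+d$, $x_2=s-d$ and $x'=(x_3,\dots,x_n)$. Then
$$E_{3,n}=P_0-\ell d^2,\qquad P_0=E_{3,n}(s,s,x'),\qquad\ell=x_3+\dots+x_n .$$
Let $\mu$ represent $E_{3,n}^{-\beta}$, in the coordinates $z=y_1+y_2$, $w=y_1-y_2$ and $y'$. Put $k_a(w)=(4\pi a)^{-1/2}e^{-w^2/4a}$. The gamma and Gaussian integrals give
$$(P_0-\ell d^2)^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}e^{-\tau P_0}\int_{\mathbb R}e^{-dw}k_{\tau\ell}(w)\,\mathrm dw\,\mathrm d\tau .$$
Fix positive $s$ and $x'$. By uniqueness of Laplace transforms, the $w$-marginal of $e^{-sz-x'\cdot y'}\mu$ has density
$$\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}e^{-\tau P_0}k_{\tau\ell}(w)\,\mathrm d\tau .$$

Define a positive measure $\mu'$ by keeping $z$ and $y'$ and replacing $w$ by $v$ according to the kernel
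$$K(w,v)=\frac{|w|\,(w^2-v^2)^{\delta-1}}{4^\delta\,\Gamma(\delta)}\,\mathbf 1_{\{|v|<|w|\}} .$$
Since $|v|<|w|\le z$, the measure $\mu'$ is supported in the closed orthant. The substitution $u=w^2-v^2$ gives
$$\int k_a(w)K(w,v)\,\mathrm dw=a^\delta k_a(v).$$
By Tonelli's theorem, the Laplace transform of $\mu'$ is
$$\frac{\Gamma(\beta+\delta)}{\Gamma(\beta)}\,\ell^\delta E_{3,n}^{-\beta-\delta}.$$
Multiplying by the completely monotone function $\ell^{-\delta}$ completes the proof. ∎

**Corollary 6.2 (The Scott–Sokal conjecture for $E_{3,7}$).** *The function $E_{3,7}^{-\beta}$ is completely monotone on $(0,\infty)^7$ if and only if $\beta=0$ or $\beta\ge2$.*

*Proof.* Theorem 5.1 gives $\beta=2$, and Lemma 6.1 gives every larger exponent. Necessity is [9, Theorem 6.6]. It also follows from the threshold $2$ for $E_{2,6}$ in [18], since $x_7^\beta E_{3,7}^{-\beta}\to E_{2,6}^{-\beta}$ as $x_7\to\infty$. ∎

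The exponent $2$ is also admissible for quaternionic determinants [18, Theorem 1.2], and $E_{2,6}$ is such a determinant. The next proposition shows that $E_{3,7}$ has no representation of that kind.

**Proposition 6.3 (No quaternionic representation).** *There is no $3\times7$ quaternionic matrix $B$ such that $E_{3,7}(x)$ is the Moore determinant of $B\operatorname{diag}(x)B^*$.*

*Proof.* Suppose that $B$ exists, and row-reduce it to $[\,I\mid A\,]$. Every square submatrix $N$ of $A$ then satisfies $\det NN^*=1$. Scale the columns so that the rows of $A$ are $(1,1,1,1)$, $(a_l)$ and $(b_l)$.

The $2\times2$ conditions say that each of $(a_l)$, $(b_l)$ and $(a_l\bar b_l)$ consists of four unit quaternions at mutual distance one. Such a quadruple is a real basis of $\mathbb H$. Its sum has norm $\sqrt{10}$, and spans the line of vectors that have equal inner products with all four members.

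Scale the second row so that $\sum a_l$ is a positive real number. Then $a_l=\sqrt{5/8}+\sqrt{3/8}\,e_l$, where the imaginary units $e_l$ form a regular tetrahedron. For $w=w_0+\vec w$, direct computation gives
$$\sum_la_lw\bar a_l=4w_0+2\vec w,\qquad\sum_la_lwa_l=w_0+3\vec w .$$

An orthogonal map of $\mathbb H$ sends $a_l$ to $b_l$. So there are units $\alpha,w$ such that the quadruple $(a_l\bar b_l\alpha)$ is either $(a_lw\bar a_l)$ or $(a_lwa_l)$.

In the first case its members have equal real parts, so its sum is real. Then $\vec w=0$ and the members coincide. In the second case its sum has norm at most $3<\sqrt{10}$. Both cases are impossible. ∎

## 7. Consequences, scope, and limitations

Corollary 6.2 shows that the exponent in Theorem 5.1 cannot be lowered. It also gives a positivity theorem of Szegő and Lewy–Askey type: for $\beta\ge2$ and $u\in(0,\infty)^7$, every Taylor coefficient of $z\mapsto E_{3,7}(u-z)^{-\beta}$ is nonnegative. Letting variables tend to zero shows that $E_{3,5}^{-\beta}$ and $E_{3,6}^{-\beta}$ are completely monotone for $\beta\ge2$.

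We have not proved the full Scott–Sokal conjecture. In particular, we do not reach the conjectured thresholds $1$ and $3/2$ for $E_{3,5}$ and $E_{3,6}$. The proof uses two features of the pair $(3,7)$. The critical kernel has degree $-1$, so it depends only on hyperplane sections, and these sections are cubic fourfolds, whose period map has a known image. Finally, Lemma 6.1 uses a reflection symmetry of $E_{3,n}$, so we do not claim every exponent $\beta>2$ for a general hyperbolic cubic.
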